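\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Topological representation of matroids\\ by a single quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Engstr\"om represented every matroid by an arrangement of spaces homotopy equivalent to join powers of a given complex, and found the homotopy type of its union. His proof combines discrete Morse theory, the homotopy and wedge lemmas for diagrams of spaces, and the homotopy version of Folkman's theorem on geometric lattices.

We prove the whole theorem without these tools. The union has an explicit contractible subcomplex, and the quotient by it is already a wedge. The same quotient also gives Folkman's theorem.
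\end{abstract}

\section{Introduction}

Folkman and Lawrence \cite{FL} showed that oriented matroids come from arrangements of pseudospheres. Swartz \cite{S} removed the need for an orientation by allowing homotopy spheres, and Anderson \cite{A} made such a representation explicit at the cost of larger dimensions. Engstr\"om \cite[Theorem 3.7]{E} obtained an explicit one in the correct dimensions, with the spheres replaced by the join powers $X^{\ast e}$ of any finite regular CW complex $X$. For a matroid $M$ of rank $r$ he also showed that the union of the arrangement has the homotopy type of
\[ \bigvee_{p\in M\setminus \hat 0}\left( X^{\ast (r-\rank(p))} \ast \bigvee^{|\mu(\hat 0,p)|} S^{\rank(p)-2}\right). \]

This formula is the hard part of the theorem. In \cite{E}, acyclic matchings are patched together to produce a second diagram of spaces whose maps are constant. The homotopy lemma compares the two diagrams, the wedge lemma \cite{WZZ,ZZ} splits the second one, and the theorem of Folkman and Bj\"orner \cite{Fo,B1} identifies the summands. Swartz's earlier computation for spheres likewise rests on \cite{ZZ} and \cite{Fo}. The later papers \cite{KS,St} quote Engstr\"om's theorem, and we know of no other proof of it.

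Our proof stays inside the union and shrinks one subcomplex to a point. Beyond the basic properties of joins and wedges, the only homotopy theory needed is that shrinking a contractible subcomplex preserves the homotopy type. The complex $X$ need not be regular.

The subcomplex combines two known ideas. In each join we take the subcomplex that Engstr\"om collapses in \cite[Lemma 3.5]{E}, viewed here as a union of cones. In the lattice we leave out the complements of one atom, as in the homotopy complementation formula of Bj\"orner and Walker \cite{BW}. Our contribution is to do both at once, in Lemma~\ref{lemma:main}, which makes the comparison of diagrams unnecessary.

Section 2 collects the elementary tools, Section 3 contains the proof, and Section 4 follows it through for the Fano matroid.

\section{Tools from elementary topology}

A \emph{complex} is a finite CW complex. Contractible complexes are nonempty, $\Sigma$ is suspension, $X^{\ast 0}=S^{-1}=\emptyset$ has dimension $-1$, and $\emptyset\ast K=K$. The homotopy type of a wedge of connected complexes depends only on those of the summands, so we omit its base points.

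\subsection{Contractible subcomplexes}

We use the following textbook fact \cite[Propositions 0.16 and 0.17]{H}:
\begin{equation}\label{eq:quotient}
K\simeq K/C \quad\text{if $C$ is a contractible subcomplex of $K$.}
\end{equation}
Here are two standard consequences. The first is the easiest case of the nerve theorem \cite{B2}.

\begin{lemma}\label{lemma:union}
If a nonempty family of contractible subcomplexes of a complex is closed under intersection, then its union is contractible.
\end{lemma}

\begin{proof}
Use induction on the number of members. If there are at least two, let $A$ be a maximal one and $B$ the union of the others. The other members form a smaller family of the same kind, and so do their intersections with $A$. Hence $B$ and $A\cap B$ are contractible, and
$A\cup B\simeq (A\cup B)/B=A/(A\cap B)\simeq A$.
\end{proof}

\begin{lemma}\label{lemma:join}
Let $K$ and $D$ be complexes and $Z$ a contractible subcomplex of $D$. Then $(K\ast D)/(K\ast Z)\simeq K\ast D$. If $K\neq\emptyset$, then also $(K\ast D)/K\simeq (K\ast D)\vee\Sigma K$.
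\end{lemma}

\begin{proof}
The join $K\ast Z$ is homotopy equivalent to a cone, so the first claim follows from (\ref{eq:quotient}). For the second, attach a cone over $K$ to $K\ast D$. Shrinking this cone gives $(K\ast D)/K$, while shrinking $K\ast Z$ instead gives the wedge of $(K\ast D)/(K\ast Z)$ and $\Sigma K$.
\end{proof}

\subsection{Diagrams of subcomplexes}

For a finite poset $P$, let $\Delta(P)$ be its order complex. A point $u\in\Delta(P)$ is a convex combination, with positive coefficients, of the elements of a unique chain. We write $\max u$ for the top of that chain.

\begin{definition}
A \emph{$P$-diagram} $\mathcal D$ is a family $(D_p)_{p\in P}$ of subcomplexes of a complex $J$, with $D_q\supseteq D_p$ whenever $q\le p$. For $Q\subseteq P$ put
\[ \hocolim_Q\mathcal D=\{(u,x)\in\Delta(Q)\times J \mid x\in D_{\max u}\}. \]
\end{definition}

This is the subcomplex of $\Delta(P)\times J$ formed by the products $\Delta(c)\times D_{\max c}$, for the nonempty chains $c$ of $Q$; compare \cite{KS}. It is the same space as in \cite[Definition 2.5]{E}. Indeed, if $x_p$ is the copy of $x$ in $D_p$, then $(\sum t_pp,x)\mapsto\sum t_px_p$ is a continuous bijection onto the space defined there, and both are compact Hausdorff.

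We need two properties. First, directly from the definition,
\begin{equation}\label{eq:cap}
\hocolim_Q\mathcal D\,\cap\,\hocolim_{Q'}\mathcal D=\hocolim_{Q\cap Q'}\mathcal D.
\end{equation}
Second,
\begin{equation}\label{eq:min}
\hocolim_Q\mathcal D\simeq D_q\quad\text{if $Q$ has a least element $q$,}
\end{equation}
because $(u,x)\mapsto((1-t)u+tq,\,x)$ is a deformation retraction onto $\{q\}\times D_q$.

\section{Representing a matroid}

As in \cite{E}, a matroid $M$ is identified with its finite geometric lattice of flats. Lower intervals of $M$ are again geometric lattices, and by semimodularity
\begin{equation}\label{eq:rank}
\rank(p\vee a)=\rank(p)+1\quad\text{for every atom } a\not\le p.
\end{equation}
For $p>\hat 0$ let $\Delta_p$ be the order complex of the open interval $(\hat 0,p)$. Its reduced Euler characteristic is the M\"obius number $\mu(\hat 0,p)$, by Hall's formula \cite[Section 3.8]{Sta}.

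Fix a nonempty complex $X$. We say that a complex has \emph{type $e$} if it has the homotopy type and the dimension of $X^{\ast e}$. That dimension is $e(\dim X+1)-1$, so it determines $e$. The following is \cite[Definition 3.2]{E}, where the exponent in the fifth condition is understood to be the one from the third.

\begin{definition}\label{def:arr}
A complex $Y$ with a finite set $\mathbf A$ of subcomplexes is an \emph{$X$-arrangement} if, for some $d$:
\begin{itemize}
\item[1.] $Y$ has type $d$.
\item[2.] All members of $\mathbf A$ have type $d-1$.
\item[3.] Every intersection of members of $\mathbf A$ has a type.
\item[4.] Any free group action on $X$ induces free actions on $Y$ and on all these intersections.
\item[5.] If such an intersection $B$ has type $e$ and is not contained in $A\in\mathbf A$, then $A\cap B$ has type $e-1$.
\end{itemize}
A subset of $\mathbf A$ is a \emph{flat} if no further member contains its intersection. We have an arrangement \emph{of $M$} if the flats, ordered by inclusion, form a lattice isomorphic to $M$.
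\end{definition}

The next lemma carries the proof.

\begin{lemma}\label{lemma:main}
Let $M$ have rank at least three and put $P=M\setminus\{\hat 0,\hat 1\}$. Fix an atom $a$, and let $H$ be the set of coatoms not above $a$. Let $\mathcal D$ be a $P$-diagram whose spaces at the atoms are connected. Suppose that every $D_q$ has a contractible subcomplex $Z_q$ that contains $D_p$ for all $p>q$. Then
\[ \hocolim_P\mathcal D\;\simeq\;\bigvee_{p\in P}(\Delta_p\ast D_p)\;\vee\;\bigvee_{h\in H}\Sigma\Delta_h. \]
\end{lemma}

\begin{proof}
The complexes $Z_p$ form a $P$-diagram $\mathcal Z$. Put
\[ U=\hocolim_P\mathcal D\qquad\text{and}\qquad T=\hocolim_{P\setminus H}\mathcal Z\subseteq U. \]

\emph{The subcomplex $T$ is contractible.} For $p\in P$, the complex $T_p=\hocolim_{(\hat 0,p]}\mathcal Z$ is the union of the complexes $\hocolim_{[q,p]}\mathcal Z$ with $\hat 0<q\le p$. These are contractible by (\ref{eq:min}). They are closed under intersection by (\ref{eq:cap}), since $[q,p]\cap[q',p]=[q\vee q',p]$. So $T_p$ is contractible by Lemma~\ref{lemma:union}.

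By (\ref{eq:rank}), an element $q\in P$ is outside $H$ exactly when $q\vee a<\hat 1$. Hence a chain of $P$ avoids $H$ exactly when it lies below some $p$ with $a\le p<\hat 1$, and $T$ is the union of the corresponding $T_p$. For these, $T_p\cap T_{p'}=T_{p\wedge p'}$ and $a\le p\wedge p'$, so Lemma~\ref{lemma:union} applies again.

\emph{The quotient $U/T$ is a wedge.} The subcomplexes $B_p=\Delta((\hat 0,p])\times D_p$, for $p\in P$, cover $U$. Write a point of $B_p$ as $(u,x)$ with $u=(1-t)w+tp$ and $w\in\Delta_p$. (If $p$ is an atom, then $t=1$ and there is no $w$.)
\begin{itemize}
\item If $t=0$, then $\max u<p$. So the chain of $u$ contains no coatom and $x\in D_p\subseteq Z_{\max u}$. The point is in $T$.
\item If $t>0$, then $\max u=p$. The point is in $T$ exactly when $p\notin H$ and $x\in Z_p$.
\end{itemize}
Thus different $B_p$ meet only inside $T$. Each of them meets $T$, because $\Delta_h\neq\emptyset$ for $h\in H$. Therefore
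\[ U\simeq U/T=\bigvee_{p\in P}B_p/(B_p\cap T). \]
The map $(u,x)\mapsto(1-t)w+tx$ sends $B_p$ onto $\Delta_p\ast D_p$ and is injective where $t>0$. By the two cases above, $B_p\cap T$ is the preimage of $\Delta_p\ast Z_p$ if $p\notin H$, and of $\Delta_p$ if $p\in H$. By compactness we get homeomorphisms
\[ B_p/(B_p\cap T)\cong
\begin{cases}
(\Delta_p\ast D_p)/(\Delta_p\ast Z_p) & \text{if } p\notin H,\\
(\Delta_p\ast D_p)/\Delta_p & \text{if } p\in H,
\end{cases} \]
and Lemma~\ref{lemma:join} finishes the proof.
\end{proof}

When all spaces are a point, the lemma becomes the complementation formula of \cite{BW} for an atom. The usual induction then gives the theorem of Folkman and Bj\"orner.

\begin{corollary}\label{cor:point}
With $M$ and $H$ as in Lemma~\ref{lemma:main}, we have $\Delta_{\hat 1}\simeq\bigvee_{h\in H}\Sigma\Delta_h$. In any matroid, $\Delta_p$ is homotopy equivalent to a wedge of $|\mu(\hat 0,p)|$ spheres of dimension $\rank(p)-2$.
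\end{corollary}

\begin{proof}
Let all $D_p=Z_p$ be the same point. Then $\hocolim_P\mathcal D=\Delta_{\hat 1}$ and the joins $\Delta_p\ast D_p$ are cones, which proves the first claim.

If $p$ has rank one then $\Delta_p=S^{-1}$, and if $p$ has rank two then $\Delta_p$ is a nonempty finite set. In higher rank, the first claim applied to $[\hat 0,p]$ shows by induction that $\Delta_p$ is homotopy equivalent to a wedge of spheres of dimension $\rank(p)-2$. The reduced Euler characteristic gives their number.
\end{proof}

\begin{theorem}[Engstr\"om's Representation Theorem]\label{theorem:rep}
Let $M$ be a matroid of rank $r\ge1$ and $X$ a nonempty finite CW complex. Let $\ell$ be any order-reversing map from $M$ to the subsets of $\{1,\dots,r\}$ with $|\ell(p)|=r-\rank(p)$. Define an $M$-diagram $\mathcal D$ by letting $D_p\subseteq X^{\ast r}$ be the join of the factors indexed by $\ell(p)$, and put $Y_q=\hocolim_{[q,\hat 1]}\mathcal D$. Then
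\[ (Y,\mathbf A)=(Y_{\hat 0},\{Y_a\mid a\text{ an atom of }M\}) \]
is an $X$-arrangement of $M$, and
\[ \bigcup_{A\in\mathbf A}A\;\simeq\;\bigvee_{p\in M\setminus \hat 0}\left( X^{\ast (r-\rank(p))} \ast \bigvee^{|\mu(\hat 0,p)|} S^{\rank(p)-2}\right). \]
\end{theorem}

For $r\geq 3$ all summands are connected. For $r=2$ the wedge points matter, and they are the ones implicit in the wedge lemma: the summand of $\hat 1$ consists of one point for each atom, and the summand $X$ of that atom is attached there.
\medskip

\begin{proof}
\emph{The arrangement.} By (\ref{eq:min}) we have $Y_q\simeq D_q\cong X^{\ast(r-\rank(q))}$. Let $c$ be a chain in $[q,\hat 1)$ with top $p$, and put $k=\rank(p)-\rank(q)$. Then $\dim\Delta(c)\le k$ and $\dim D_p\le\dim D_q-k$. Since $D_{\hat 1}=\emptyset$, it follows that $\dim Y_q\le\dim D_q$, and equality holds because $Y_q$ contains $\{q\}\times D_q$. So $Y_q$ has type $r-\rank(q)$. By (\ref{eq:cap}),
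\[ Y_p\cap Y_q=Y_{p\vee q}, \]
and conditions 1--3 of Definition~\ref{def:arr} follow.

A free action on $X$ gives a free diagonal action on $X^{\ast r}$ that preserves every $D_p$. Acting on the second coordinate of $\Delta(M)\times X^{\ast r}$ gives condition 4.

For an atom $a$ we have $Y_q\subseteq Y_a$ if and only if $a\le q$: when $a\not\le q$, the nonempty set $\{q\}\times D_q$ is disjoint from $Y_a$. Together with (\ref{eq:rank}) this gives condition 5. It also shows that the flats of $\mathbf A$ are the sets $\{Y_a\mid a\le q\}$ for $q\in M$, and that they form a lattice isomorphic to $M$.

\emph{The union.} Let $P=M\setminus\{\hat 0,\hat 1\}$. Every chain avoiding $\hat 0$ lies above an atom and $D_{\hat 1}=\emptyset$, so the union of $\mathbf A$ is $\hocolim_P\mathcal D$. For $r=1$ both sides of the formula are empty. For $r=2$ both are a disjoint union of copies of $X$, one for each atom.

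Let $r\ge3$ and fix a vertex $v$ of $X$. For $q\in P$ and $\emptyset\ne I\subseteq\ell(q)$, let $C_I\subseteq D_q$ be the join in which the factors indexed by $I$ are replaced by $\{v\}$. Each $C_I$ is a cone and $C_I\cap C_{I'}=C_{I\cup I'}$, so their union $Z_q$ is contractible by Lemma~\ref{lemma:union}. If $p>q$, there is an $i\in\ell(q)\setminus\ell(p)$, and $D_p\subseteq C_{\{i\}}\subseteq Z_q$. The spaces $X^{\ast(r-1)}$ at the atoms are connected. Now Lemma~\ref{lemma:main} and the first part of Corollary~\ref{cor:point} give
\[ \hocolim_P\mathcal D\;\simeq\;\bigvee_{p\in P}(\Delta_p\ast D_p)\vee\Delta_{\hat 1}\;=\;\bigvee_{p\in M\setminus\hat 0}\left(X^{\ast(r-\rank(p))}\ast\Delta_p\right), \]
and the second part replaces each $\Delta_p$ by its wedge of spheres.
\end{proof}

\section{An example: The quotient for the Fano matroid}

The Fano plane has seven points and seven lines. Fix a point $a$, so that $H$ consists of the four lines missing $a$. For every line $p$ the complex $\Delta_p$ is a set of three points.

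In the quotient $U/T$ each of the seven points contributes $X\ast X$, up to homotopy. Each line through $a$ contributes $\Sigma X\vee\Sigma X$, and each line in $H$ contributes $\Sigma X\vee\Sigma X\vee S^1\vee S^1$. In total
\[ U\simeq\bigvee^{7}(X\ast X)\vee\bigvee^{14}\Sigma X\vee\bigvee^{8}S^1. \]

For $X=S^0$ this can be checked by hand. The union $U$ is a connected graph with a square for each point and two vertices of degree three for each line, so it has $42$ vertices and $70$ edges. The subcomplex $T$ is a tree. It consists of three sides of every square and, for each line through $a$, one of the two vertices with its three edges. The graph has $70-42+1=29=7+14+8$ independent cycles.

\end{document}
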